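\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand\qed{\hfill $\square$}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\begin{center}
{\LARGE Asymptotic behavior of all bounded solutions to a\\[1ex]
subquadratic viscous Hamilton-Jacobi equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{5mm}

\begin{abstract}
The large time behavior of solutions to $\partial_t u-\Delta u+|\nabla u|^q=0$ in $(0,\infty)\times\RR^N$ is determined for $1<q<2$ and bounded initial data, with no condition on their sign or their behavior at infinity. Every such solution is uniformly asymptotic to a solution of the inviscid equation, at the optimal rate $t^{-(2-q)/q}\ln t$, and every bounded Hopf-Lax solution arises in this way. For initial data made of independent non-negative random bumps, each absent with positive probability, the solution decays almost surely like $(\ln t)^{-(2-q)/(N(q-1))}$, with a constant given by a shape optimization problem. The proofs rely on a Harnack inequality and on comparison arguments.
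\end{abstract}

\section{Introduction}\label{int}

In the viscous Hamilton-Jacobi equation
\begin{equation}\label{vhj}
\partial_t u-\Delta u+|\nabla u|^q\,=\,0\,,\quad (t,x)\in(0,\infty)\times\RR^N\,,\qquad u(0)=u_0\,,
\end{equation}
with $q>1$, a linear diffusion acts together with a first order absorption term, and the basic question about the dynamics is which of the two prevails as $t\to\infty$. Much is known for localized data of one sign. Let $q_\star=(N+2)/(N+1)$. If $u_0\ge0$, the solution behaves like a multiple of the heat kernel when $q>q_\star$, and like the very singular solution when $q<q_\star$ \cite{BKL04,BGK04}. For $q=q_\star$, Gallay and Lauren\c{c}ot \cite{GL07} obtained a Gaussian profile with a universal factor of order $(\ln t)^{-(N+1)}$. If $u_0\le0$ and $q<2$, a further regime appears \cite{BKL04,Gi05,LS03}. When $\|u(t)\|_{L^\infty}$ has a positive limit, $u$ approaches an explicit solution of the inviscid equation
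\begin{equation}\label{hj}
\partial_t z+|\nabla z|^q\,=\,0\,,
\end{equation}
see \cite[Theorem~2.6]{BKL04}.

In all these results the data vanish at infinity, and they shrink to a point under rescaling. Yet (\ref{vhj}) was proposed by Krug and Spohn \cite{KS88}, after \cite{KPZ86}, to describe the relaxation of an extended rough surface, which is not localized at all. For $q\ge2$ bounded data of this kind are easy to handle, see Remark~\ref{re2} below. For $1<q<2$ we know of no earlier description of the asymptotics for general bounded data. This paper provides one.

We take $u_0\in W^{1,\infty}(\RR^N)$. This is no real restriction, since bounded continuous data become Lipschitz continuous at once \cite{GGK03}. For $1<q<2$ we set
$$
r=\frac{q}{q-1}\,,\qquad a=\frac{2-q}{q-1}\,,\qquad \gamma=\frac{2-q}{q}\in(0,1)\,.
$$
The solutions of (\ref{hj}) are given by the Hopf-Lax formula
$$
Q_t\psi(x)=\inf_{y\in\RR^N}\{\psi(y)+L_t(x-y)\}\,,\qquad L_t(x)=t\,L(x/t)\,,
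$$
where $L(v)=\sup_p\{p\cdot v-|p|^q\}=(q-1)q^{-r}|v|^r$. To a solution $u$ of (\ref{vhj}) we associate the bounded function
\begin{equation}\label{mu}
\mu(y)\,=\,\sup_{s>0}\,\bigl\{u(s,y)-K s^{-a/2}\bigr\}\,,\quad y\in\RR^N\,,
\end{equation}
where $K=K(N,q)$ is a constant fixed in Lemma~\ref{anc}. Our first result shows that $\mu$ is the effective initial condition which remains once diffusion has acted.

\begin{theo}\label{th1}
Let $1<q<2$ and $\Psi(h)=(2+h)^\gamma\ln(2+h)$. There is a constant $C=C(N,q)$ such that, for every non-negative $u_0\in W^{1,\infty}(\RR^N)$,
\begin{equation}\label{main}
|u(t,x)-Q_t\mu(x)|\,\le\,C\,t^{-a/2}\,\Psi\bigl(t^{a/2}u(t,x)\bigr)\,,\quad t>0\,,\ x\in\RR^N\,.
\end{equation}
\end{theo}

As $\Psi$ is sublinear, the ratio $Q_t\mu/u$ is close to one wherever $u\gg t^{-a/2}$. The threshold $t^{-a/2}$ is the size of the very singular solution, and it equals the size $t^{-N/2}$ of the heat kernel exactly when $q=q_\star$. In the uniform norm, we obtain that (\ref{vhj}) and (\ref{hj}) have the same set of large time behaviors.

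\begin{theo}\label{th2}
Let $1<q<2$.
\begin{enumerate}
\item[{\bf (a)}] For every $u_0\in W^{1,\infty}(\RR^N)$, of any sign, there is a bounded function $\psi$, namely $\psi=\mu$, such that
\begin{equation}\label{rate}
\|u(t)-Q_t\psi\|_{L^\infty}\,=\,O\bigl(t^{-\gamma}\ln t\bigr)\quad\mbox{as }t\to\infty\,.
\end{equation}
\item[{\bf (b)}] For every bounded function $\psi$ there is $u_0\in W^{1,\infty}(\RR^N)$ such that (\ref{rate}) holds.
\item[{\bf (c)}] There is $u_0\in W^{1,\infty}(\RR^N)$ such that no bounded function $\psi$ satisfies (\ref{rate}) with $o$ in place of $O$.
\end{enumerate}
\end{theo}

\begin{rem}\label{re1}
If $u_0$ vanishes at infinity, so does $\mu$, and (a) gives $\|u(t)-\min\{0,\inf\mu+L_t\}\|_{L^\infty}\to0$. This is \cite[Theorem~2.6]{BKL04} without the sign condition. In general one cannot take $\psi=u_0$: for non-constant periodic data $\inf u(t)$ increases strictly, whereas $\inf Q_tu_0$ is constant. This separates (\ref{rate}) from the $O(\eps|\ln\eps|)$ vanishing viscosity estimates of \cite{CD25,CG25}, which compare solutions with the same data on a bounded time interval.
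\end{rem}

We next consider a random surface
\begin{equation}\label{rand}
u_0(x)=\sum_{j\in\ZZ^N}\eta_j\,\varphi(x-j)\,,\qquad \PP(\eta_j=0)=e^{-\nu}\in(0,1)\,.
\end{equation}
Here $\varphi\not\equiv0$ is non-negative, Lipschitz continuous and compactly supported, and the $\eta_j$ are independent and identically distributed in $[0,1]$. For the heat equation, $|\nabla u|$ would typically be of order $t^{-(N+2)/4}$. Power counting therefore predicts that diffusion dominates, and that $u$ has a positive limit, as soon as $q>(N+4)/(N+2)$. This prediction fails for every $q<2$.

Denote by $S_tf$ the solution of (\ref{vhj}) with initial condition $f$. For a compact set $\Omega$, let
\begin{equation}\label{UO}
U_\Omega(t,x)=\sup\bigl\{S_tf(x)~\big|~f\in W^{1,\infty}(\RR^N)\,,\ f\ge0\,,\ f=0\mbox{ on }\Omega\bigr\}
\end{equation}
be the solution which starts from $0$ on $\Omega$ and from $+\infty$ elsewhere. We shall see that $m(\Omega)=\lim_{t\to\infty}U_\Omega(t,x)$ exists and does not depend on $x$, and that
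$$
\kappa\,=\,\inf\bigl\{m(\Omega)~\big|~\Omega\mbox{ compact},\ |\Omega|=1\bigr\}
$$
is a positive and finite number, which depends only on $N$ and $q$.

\begin{theo}\label{th3}
Let $1<q<2$ and let $u_0$ be given by (\ref{rand}). If $0<\alpha<1/q$, then almost surely
\begin{equation}\label{law1}
\lim_{t\to\infty}\,(\ln t)^{a/N}\,u(t,x)\,=\,\kappa\,\Bigl(\frac{q\nu}{N}\Bigr)^{a/N}\quad\mbox{uniformly for }|x|\le t^\alpha\,.
\end{equation}
If $\alpha\ge1/q$, then almost surely
\begin{equation}\label{law2}
\lim_{t\to\infty}\,(\ln t)^{a/N}\min_{|x|\le t^\alpha}u(t,x)\,=\,\kappa\,\Bigl(\frac{\nu}{\alpha N}\Bigr)^{a/N}.
\end{equation}
\end{theo}

Thus the surface is flat to leading order on scales $t^\alpha$ with $\alpha<1/q$, which go beyond the diffusive scale, and it is not flat when $\alpha>1/q$. Its height is set by the largest hole of $u_0$ within distance about $t^{1/q}$. The same mechanism governs Brownian motion among random obstacles, as analyzed by Donsker and Varadhan \cite{DV75} and Sznitman \cite{Sz98}, with $m(\Omega)$ in the role of the principal Dirichlet eigenvalue. Logarithmic laws due to extreme values are also known for the inviscid Burgers equation \cite{Ki79,MSW95}. We do not know whether the ball realizes $\kappa$.

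\begin{rem}\label{re2}
The exponent $q=2$ is critical for these results, in every dimension. If $q=2$, then $u(t)=-\ln(e^{t\Delta}e^{-u_0})$. If $q>2$, the bound $\|\nabla u(t)\|_{L^\infty}=O((1+t)^{-1/2})$ of \cite[Theorem~2]{GGK03} shows that $\psi=u_0-\int_0^\infty|\nabla u(s)|^q\dd s$ is bounded. Duhamel's formula and dominated convergence then give $\|u(t)-e^{t\Delta}\psi\|_{L^\infty}\to0$. For the data (\ref{rand}) and $q\ge2$, the ergodic theorem thus implies that $u(t,x)$ converges almost surely to a constant. This constant is positive, because $e^{-bu}$ is a subsolution of the heat equation when $b\ge\|\nabla u_0\|_{L^\infty}^{q-2}$.
\end{rem}

Our upper bounds come from a Harnack inequality whose constants do not depend on the solution. It is obtained by the method of Li and Yau \cite{LY86} and refines the one-sided estimates on $\Delta u$ in \cite{BKL04}. Chabi and Souplet \cite{CS25} proved a local Li-Yau inequality for $q\ge2$ and showed that it fails for $q<2$. Ours is global in space. The lower bound in Theorem~\ref{th1} uses a subsolution in which the infimum of the Hopf-Lax formula is replaced by an exponential average, as in the Cole-Hopf formula, together with an iteration backwards in time. In Theorem~\ref{th3}, the main difficulty is to compare a region where $u_0$ is only small on average with a true hole of the same volume. The corresponding step in \cite{Sz98} is the enlargement of obstacles. Here we use instead a singular change of unknown and an average of solutions over many time scales.

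Section~\ref{har} contains the comparison tools and the Harnack inequality. Theorems~\ref{th1} and~\ref{th2} are proved in Sections~\ref{eff} and~\ref{ltb}. Section~\ref{hol} deals with the constant $\kappa$, and Theorem~\ref{th3} is proved in Section~\ref{ran}.

\section{Comparison and Harnack estimates}\label{har}

From now on $1<q<2$. Unless otherwise stated, $C$ and $c$ are positive constants depending only on $N$ and $q$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$, and often use the identities
$$
(a+1)(q-1)=1\,,\qquad (a+1)q=a+2=r\,,\qquad \gamma=a/r=1-2/r\,.
$$
For $u_0\in W^{1,\infty}(\RR^N)$, problem (\ref{vhj}) has a unique bounded solution. It is classical for $t>0$ and satisfies $\inf u_0\le u\le\sup u_0$ and $\|\nabla u(t)\|_{L^\infty}\le\|\nabla u_0\|_{L^\infty}$, see \cite{BKL04,GGK03}. The equation is invariant under translations, the addition of constants, and the scaling
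\begin{equation}\label{scal}
u(t,x)\,\mapsto\,R^a\,u(R^2t,Rx)\,,\quad R>0\,.
\end{equation}
Under (\ref{scal}), $\mu$ becomes $R^a\mu(R\,\cdot)$ and $Q_t\mu(x)$ transforms like $u(t,x)$.

We use the comparison principle in the following form. Let $z_1,z_2$ be continuous on $[s,t]\times\RR^N$, with $(z_1-z_2)/\langle x\rangle$ bounded above and $z_1(s)\le z_2(s)$. Assume that, on the set $\{z_1>z_2\}$, they are respectively a classical subsolution and a classical supersolution with bounded gradients. Then $z_1\le z_2$. Indeed, on that set $z_1-z_2$ satisfies a linear parabolic inequality with bounded drift.

We record two consequences. First, if $f_1,f_2\in W^{1,\infty}(\RR^N)$ are $G$-Lipschitz, the drift in the equation for $S_tf_1-S_tf_2$ is at most $qG^{q-1}$. Since $\Delta\langle x\rangle\le N$, for any $y\in\RR^N$ we get
\begin{equation}\label{loc}
|f_1-f_2|\le\eps\langle\cdot-y\rangle\quad\Longrightarrow\quad|S_tf_1-S_tf_2|\le\eps\bigl(\langle\cdot-y\rangle+(N+qG^{q-1})\,t\bigr)\,.
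\end{equation}
Second, for $\lambda>0$ the function $(\sigma,y)\mapsto-\lambda(|y-x|^2+2N\sigma)^{1/2}-\lambda^q\sigma$ is a subsolution. Hence, for $0\le s<t$,
\begin{equation}\label{cone}
u(t,x)\,\ge\,\min_{y\in\RR^N}\bigl\{u(s,y)+\lambda|y-x|\bigr\}-\lambda\sqrt{2Nt}-\lambda^qt\,.
\end{equation}

\begin{prop}\label{prh}
There is $C_0=C_0(N,q)$ such that, for all $u_0\in W^{1,\infty}(\RR^N)$, $0<s<t$ and $x,y\in\RR^N$,
\begin{equation}\label{H}
u(t,x)\,\le\,u(s,y)+L_{t-s}(x-y)+C_0\Bigl(s^{-a/2}+\Bigl|\frac{x-y}{t-s}\Bigr|^a\ln\frac ts\Bigr)\,.
\end{equation}
\end{prop}

\noindent\textbf{Proof:} By uniform approximation we may assume that $u_0$ is smooth with bounded derivatives. We also replace $|p|^q$ by $H(p)=(\eps^2+|p|^2)^{q/2}$ in (\ref{vhj}). This changes $u(t)$ by at most $\eps^qt$, so it is enough to prove (\ref{H}) for the new equation, with $C_0$ independent of $\eps$. Its solution is smooth, with bounded derivatives on bounded time intervals.

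Let $E=H(\nabla u)$ and $\mathcal P=\partial_t-\Delta+DH(\nabla u)\cdot\nabla$. Then $\mathcal P(\partial_tu)=0$. Since $D^2H\ge q(q-1)H^{-\gamma}\,\mathrm{Id}$, we also have
$$
\mathcal PE\,=\,-\sum_{k=1}^ND^2H(\nabla u)\,\nabla\partial_ku\cdot\nabla\partial_ku\,\le\,-\frac{q(q-1)}{N}\,E^{-\gamma}(\Delta u)^2\,.
$$
Fix $\delta\in(0,1/2]$ and set $F=\partial_tu+(1-\delta)E=\Delta u-\delta E$. Where $F>0$ we have $(\Delta u)^2=(F+\delta E)^2\ge F^{2-\gamma}(\delta E)^\gamma$, and thus $\mathcal PF\le-c\,\delta^\gamma F^{2-\gamma}$. The maximum principle gives $F\le C(\delta^\gamma t)^{-1/(1-\gamma)}$. As $E\ge|\nabla u|^q$, we obtain
\begin{equation}\label{LY}
\partial_tu+(1-\delta)|\nabla u|^q\,\le\,C\,\delta^{-a/2}\,t^{-1-a/2}\quad\mbox{for all }\delta\in(0,1/2]\,.
\end{equation}
Let $v=(x-y)/(t-s)$. For all $p\in\RR^N$,
$$
v\cdot p-(1-\delta)|p|^q\,\le\,(1-\delta)^{1-r}L(v)\,\le\,L(v)+C\delta|v|^{a+2}\,.
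$$
Using (\ref{LY}) at time $\sigma$ with $\delta=1/(2+\sigma|v|^2)$, we find
$$
\frac{d}{d\sigma}\,u\bigl(\sigma,y+(\sigma-s)v\bigr)\,\le\,L(v)+C\Bigl(\sigma^{-1-a/2}+\frac{|v|^a}{\sigma}\Bigr)\,.
$$
Integration over $(s,t)$ yields (\ref{H}). \qed

\section{The effective initial condition}\label{eff}

To bound $u(t,x)$ from below by $Q_t\mu(x)$, we must find a point $y$ which almost realizes the Hopf-Lax formula. We reach it in two stages. The first one goes back to the time $s$ at which the slope of the relevant characteristic is comparable to the critical slope $s^{-(a+1)/2}$.

\begin{lem}\label{soft}
There is $B=B(N,q)\ge1$ with the following property. Let $u\ge0$ be a solution, $h=u(1,0)$, $P=(B(2+h))^{1/q}$ and $s=(2P)^{-2(q-1)}$. Then there is $z\in\RR^N$ such that $|z|\le qP^{q-1}$,
$$
u(s,z)+L(z)\le h+C\Psi(h)\,,\quad\mbox{and}\quad u(s,y)\ge u(s,z)-P|y-z|\ \mbox{ for all }y\,.
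$$
\end{lem}

\noindent\textbf{Proof:} We take $B$ so large that $s\le1/2$, and set $\tau=1-s$. The function
$$
\ell(\sigma,x)=\max_{|p|\le P}\,\{p\cdot x-\sigma|p|^q\}
$$
is convex and $P$-Lipschitz in $x$. It equals $L_\sigma(x)$ if $|x|\le q\sigma P^{q-1}$, and $P|x|-\sigma P^q$ otherwise. For $\sigma>0$ it is a $\mathcal C^1$ solution of (\ref{hj}), and $\nabla\ell$ is Lipschitz in $x$. Let $f(y)=\inf_{y'}\{u(s,y')+P|y-y'|\}$, so that $f$ is $P$-Lipschitz and $0\le f\le u(s)$. With $\theta=2P^{2-q}/(q(q-1))$, we define
$$
Z(\sigma,x)=-\theta\ln\Bigl(\frac1{\mathcal N}\int_{\RR^N}e^{-(f(y)+\ell(\sigma,x-y))/\theta}\dd y\Bigr)\,,\quad \mathcal N=\int_{\RR^N}e^{-2P|y|/\theta}\dd y=c\,\Bigl(\frac\theta P\Bigr)^N.
$$
Since $f(y)+P|x-y|\le f(x)+2P|x-y|$, we have $Z(0)\le f\le u(s)$.

Let $\pi$ be the probability measure proportional to the integrand, and let $\chi(p)=|p|^q-|p|^2/\theta$. Differentiation under the integral gives $\nabla Z=\int\nabla\ell\dd\pi$ and
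$$
\partial_\sigma Z-\Delta Z+|\nabla Z|^q\,=\,-\int\Delta\ell\dd\pi+\chi\Bigl(\int\nabla\ell\dd\pi\Bigr)-\int\chi(\nabla\ell)\dd\pi\,.
$$
By the choice of $\theta$, the function $\chi$ is convex on $\{|p|\le P\}$. So $Z$ is a subsolution by Jensen's inequality, and $Z(\tau,0)\le h$.

Let $z$ be a minimum point of $u(s,\cdot)+\ell(\tau,\cdot)$, and let $I$ be the minimum value. As $\ell$ is $P$-Lipschitz, the last assertion of the lemma holds, and $f+\ell(\tau,\cdot)\ge I$. Put $I'=\min\{I,P^q\}$. For $|y|\ge4P^{q-1}$ we have $f(y)+\ell(\tau,y)\ge I'+P|y|/2$. Splitting the integral at this radius, we get
$$
h\,\ge\,Z(\tau,0)\,\ge\,I'-\theta\ln\bigl(C+C(P^q/\theta)^N\bigr)\,,
$$
that is, $I'\le h+C(P^q)^\gamma\ln(P^q)$ with $C$ independent of $B$. Since $h\le P^q/B$ and $\gamma<1$, we can fix $B$ so large that this bound is smaller than $(q-1)P^q/2$ for all $h\ge0$. Then $I=I'\le h+C\Psi(h)$. Moreover $\ell(\tau,z)\le I<(q-1)\tau P^q$, which forces $|z|\le q\tau P^{q-1}$. Hence $\ell(\tau,z)=L_\tau(z)\ge L(z)$. \qed

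\medskip
The second stage goes from time $s$ down to time $0$, and determines the constant $K$ in (\ref{mu}).

\begin{lem}\label{anc}
There is $K=K(N,q)>0$ with the following property. If a solution $u$ satisfies
$$
u(s,y)\,\ge\,u(s,z)-\tfrac12\,s^{-(a+1)/2}\,|y-z|\quad\mbox{for all }y\in\RR^N
$$
at some point $(s,z)$ with $s>0$, then there is $y_*$ such that $|y_*-z|\le C\sqrt s$ and $\mu(y_*)\le u(s,z)+Cs^{-a/2}$.
\end{lem}

\noindent\textbf{Proof:} By the invariances of (\ref{vhj}) we may assume that $s=1$, $z=0$ and $u(1,0)=0$. Let $s_j=4^{-j}$, $\lambda_j=2^{j(a+1)}$ and $z_0=0$. Note that $\lambda_j\sqrt{s_j}=\lambda_j^qs_j=2^{ja}$. By (\ref{cone}), we can choose points $z_j$ inductively so that
$$
u(s_{j+1},z_{j+1})+\lambda_j|z_{j+1}-z_j|\,\le\,u(s_j,z_j)+C\,2^{ja}\,.
$$
Setting $\Sigma_j=\sum_{i=0}^j\lambda_i|z_{i+1}-z_i|$ and summing, we obtain
\begin{equation}\label{chain}
u(s_{j+1},z_{j+1})+\Sigma_j\,\le\,C\,2^{ja}\,.
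\end{equation}
Now $|z_{j+1}|\le\Sigma_j$. The hypothesis, (\ref{H}) with $x=y=z_{j+1}$, and (\ref{chain}) therefore give
$$
-\tfrac12\Sigma_j\,\le\,u(1,z_{j+1})\,\le\,u(s_{j+1},z_{j+1})+C\,2^{ja}\,\le\,-\Sigma_j+C\,2^{ja}\,.
$$
Thus $\Sigma_j\le C2^{ja}$, and in particular $|z_{j+1}-z_j|\le C2^{-j}$. So $z_j$ converges to a point $y_*$, and $|y_*-z_j|\le C2^{-j}$.

Given $\sigma\in(0,4]$, choose $j\ge0$ with $4s_j\le\sigma\le16s_j$, and apply (\ref{H}) between $(s_j,z_j)$ and $(\sigma,y_*)$. By (\ref{chain}), every term on the right-hand side is at most $C2^{ja}$. Hence $u(\sigma,y_*)\le K\sigma^{-a/2}$ for some $K=K(N,q)$. For $\sigma>4$, (\ref{H}) gives $u(\sigma,y_*)\le u(4,y_*)+C_0\le C$. With this $K$, we conclude that $\mu(y_*)\le C$. \qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{th1}:} Let $\mu^T\le\mu$ be defined as in (\ref{mu}), with the supremum restricted to $0<s\le T$. Denoting by $\mathcal E(t,x)$ the right-hand side of (\ref{main}), we prove the slightly stronger statement
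\begin{equation}\label{strong}
Q_t\mu(x)-\mathcal E(t,x)\,\le\,u(t,x)\,\le\,Q_t\mu^t(x)+\mathcal E(t,x)\,.
\end{equation}
By translation and scaling we may assume that $(t,x)=(1,0)$. Let $h=u(1,0)$.

Take $P$, $s$ and $z$ from Lemma~\ref{soft}. Since $\frac12s^{-(a+1)/2}=P$, Lemma~\ref{anc} provides $y_*$ with $|y_*-z|\le CP^{1-q}$ and $\mu(y_*)\le u(s,z)+CP^{2-q}$. The segment $[z,y_*]$ lies in a ball of radius $CP^{q-1}$ about the origin, where $|\nabla L|\le CP$. Therefore
$$
Q_1\mu(0)\,\le\,\mu(y_*)+L(y_*)\,\le\,u(s,z)+L(z)+CP^{2-q}\,\le\,h+C\Psi(h)\,.
$$

It remains to check that $h\le\mu^1(y)+L(y)+C\Psi(h)$ for every $y$. As $\mu^1\ge-K$, this is clear if $L(y)\ge h+K$. Otherwise $|y|^r\le C(2+h)$, and we now take $s=\frac12(2+h)^{-2/r}$. The quantities $s^{-a/2}$, $|y|^a$ and $L_{1-s}(y)-L(y)$ are all at most $C(2+h)^\gamma$. Since $u(s,y)\le\mu^1(y)+Ks^{-a/2}$, the claim follows from (\ref{H}). \qed

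\section{Large time behavior of bounded solutions}\label{ltb}

In this section we prove Theorem~\ref{th2}. Constants may now depend on the data.

\medskip
\noindent\textbf{Proof of (a):} Apply Theorem~\ref{th1} to $u-\inf u_0$, and note that $(1-\gamma)a/2=\gamma$. \qed

\medskip
\noindent\textbf{Proof of (b):} We place one well in each cell of a coarse lattice and adjust the depths by a fixed point argument. We may assume that $0\le\psi\le A$. For $D\ge8(A+2)$ and $j\in\ZZ^N$, let $\Gamma_j=Dj+[-D/2,D/2]^N$ and $\psi_j=\inf_{\Gamma_j}\psi$. The set $X=[-1,A+1]^{\ZZ^N}$ is convex, and compact for the product topology. For $\zeta\in X$, let $u_\zeta$ be the solution with initial condition
$$
f_\zeta(x)=\min\Bigl\{A+1\,,\ \inf_j\bigl(\zeta_j+(|x-Dj|-D/8)_+\bigr)\Bigr\}\,,
$$
and let $\mu_\zeta^T$ be the associated function from (\ref{strong}). The function $f_\zeta$ is $1$-Lipschitz. It equals $\zeta_j$ within distance $D/8$ of $Dj$, and it is at least $\zeta_j$ within distance $D/4$ of $\Gamma_j$. By (\ref{loc}), $u_\zeta$ depends continuously on $\zeta$, uniformly on compact subsets of $[0,\infty)\times\RR^N$.

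Fix $s_0$ with $(K+C_0)s_0^{-a/2}\le1/2$. We compare $f_\zeta$ with $\zeta_j$ and with $\max\{f_\zeta,\zeta_j\}$, using (\ref{loc}) with $\eps=8(A+2)/D$. This allows us to fix $D$ so large that
$$
u_\zeta(s,Dj)\le\zeta_j+\tfrac12\quad\mbox{and}\quad u_\zeta(s,y)\ge\zeta_j-\tfrac12\quad\mbox{for }s\le s_0\,,\ y\in\Gamma_j\,.
$$
By (\ref{H}), $u_\zeta(s,Dj)\le\zeta_j+1$ for all $s$. Hence, for $T\ge s_0$, the continuous function $F_j(\zeta)=\inf_{\Gamma_j}\mu_\zeta^T$ satisfies $|F_j(\zeta)-\zeta_j|\le1$. The map $\zeta\mapsto(\psi_j+\zeta_j-F_j(\zeta))_j$ thus sends $X$ continuously into itself. By the Schauder-Tychonoff theorem it has a fixed point $\zeta=\zeta(T)$.

For this $\zeta$, the functions $\mu_\zeta^T$ and $\psi$ take values in $[0,A+1]$ and have the same infimum on each cell. For $t\ge1$, only the cells within distance $Ct^{1/q}$ of $x$ matter in the Hopf-Lax formula, and on these cells $|\nabla L_t(x-\cdot)|\le Ct^{-1/q}$. So $|Q_t\mu_\zeta^T-Q_t\psi|\le Ct^{-1/q}\le Ct^{-\gamma}$. Applying (\ref{strong}) to $u_\zeta+1$, we obtain
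$$
\|u_{\zeta(T)}(t)-Q_t\psi\|_{L^\infty}\,\le\,C\,t^{-\gamma}\ln t\quad\mbox{for }2\le t\le T\,,
$$
with $C$ independent of $T$. If $\zeta$ is a cluster point of $\zeta(T)$ as $T\to\infty$, then $u_\zeta$ satisfies (\ref{rate}). \qed

\medskip
\noindent\textbf{Proof of (c):} Let $u_0=\min\{1,(|x|-R)_+\}$. By (\ref{loc}) and (\ref{H}), we can fix $R$ so large that $u(s,0)\le1/4$ for all $s$. Then $\mu_0:=\inf\mu\le1/4$. By (\ref{loc}) again, $u(s,y)\to1$ as $|y|\to\infty$ for each $s$, so that $\mu\ge1/2$ outside a ball.

Assume that $\psi$ is bounded and $\|u(t)-Q_t\psi\|_{L^\infty}\to0$. Since $Q_t$ preserves the infimum, (a) implies that $\inf\psi=\mu_0$. Since $\psi\ge Q_t\psi$, we also have $\psi\ge1/2$ outside a ball. Thus $\psi$ has a convergent minimizing sequence. After a translation we may assume that its limit is $0$, and then
\begin{equation}\label{c1}
Q_t\psi(x)\,\le\,\mu_0+L_t(x)\,.
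\end{equation}

By homogeneity, and because $q<2$, there is $c_0>0$ such that for all $p\ne0$ and all $\xi$,
\begin{equation}\label{c2}
|\xi|^q\le|p|^q+v\cdot(\xi-p)+\frac{|\xi-p|^2}{\theta}\,,\quad\mbox{where }v=q|p|^{q-2}p\,,\ \ \theta=c_0|p|^{2-q}\,.
\end{equation}
For large $t$, choose $p$ with $t|p|^q=c_0/8$, and set $s=(4|p|)^{-2(q-1)}$ and $\tau=t-s$. Each of $\theta$, $s^{-a/2}$, $|p|\sqrt s$ and $s/t$ is a constant multiple of $t^{-\gamma}$. Given $y$, we apply Lemma~\ref{anc} at a minimum point $z$ of $u(s,\cdot)+2|p|\,|\cdot-y|$. This gives
$$
u(s,y)\,\ge\,\mu(y_*)+2|p|\,|y_*-y|-C\theta\,\ge\,\min\bigl\{\tfrac12\,,\ \mu_0+2|p|\,|y|\bigr\}-C\theta\,.
$$
By (\ref{c2}) and the identity $L(v)=p\cdot v-|p|^q$, the function
$$
Y(\sigma,x)=\exp\Bigl(-\frac1\theta\bigl[u(s+\sigma,x+\sigma v)-p\cdot x-\sigma L(v)\bigr]\Bigr)
$$
is a subsolution of the heat equation, with at most exponential growth. Moreover $Y(0,y)\le Ce^{-(\mu_0+|p||y|)/\theta}+Ce^{(p\cdot y-1/2)/\theta}$. Since $\tau|p|^2/\theta\le1/8$ and $\mu_0\le1/4$, we deduce that
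$$
Y(\tau,0)\,\le\,C\,e^{-\mu_0/\theta}\,\tau^{-N/2}\Bigl(\frac{\theta}{|p|}\Bigr)^N+C\,e^{-3/(8\theta)}\,\le\,C\,e^{-\mu_0/\theta}\Bigl(\frac st\Bigr)^{N/2}.
$$
As $\tau L(v)\ge L_t(\tau v)$, this means that $u(t,\tau v)\ge\mu_0+L_t(\tau v)+c\,t^{-\gamma}\ln t$ for large $t$. Together with (\ref{c1}), this proves (c). \qed

\section{The level left by a hole}\label{hol}

Inequality (\ref{H}) passes to the supremum in (\ref{UO}). Letting $t\to\infty$, we get $\limsup_{t\to\infty}U_\Omega(t,x)\le U_\Omega(s,y)+C_0s^{-a/2}$ for all $x$, $y$ and $s$. Hence the limit $m(\Omega)\in[0,\infty]$ exists, is independent of $x$, and satisfies
\begin{equation}\label{mO}
m(\Omega)\,\le\,U_\Omega(s,y)+C_0\,s^{-a/2}\,,\quad s>0\,,\ y\in\RR^N\,.
\end{equation}
Since $m$ is non-increasing for inclusion, $m(\Omega)\ge\kappa$ whenever $|\Omega|\le1$.

We also need a family of subsolutions. Let $f\in W^{1,\infty}(\RR^N)$ with $0\le f\le1$, and $\phi(t)=e^{t\Delta}f$. H\"older's inequality gives $|\nabla\phi|^q\le Ct^{-q/2}e^{t\Delta}(f^q)\le Ct^{-q/2}\phi$. Consequently there is $C_1=C_1(N,q)$ such that
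\begin{equation}\label{wb}
w_b(t,x)=\bigl(b+C_1t^{1-q/2}\bigr)^{1-r}\,\phi(t,x)
\end{equation}
is a subsolution of (\ref{vhj}) for every $b>0$.

\begin{lem}\label{kap}
We have $0<\kappa<\infty$.
\end{lem}

\noindent\textbf{Proof:} If $\Omega$ is compact and $|\Omega|=1$, we can choose $f$ as above with $f=0$ on $\Omega$ and $\int(1-f)\le2$. Then $S_1f\ge w_1(1)\ge(1+C_1)^{1-r}(1-2(4\pi)^{-N/2})>0$ in $\RR^N$. This bound persists for $t\ge1$, so $\kappa>0$.

Next let $\Omega=\{|x|\le\varrho\}$ have volume one, and consider the barrier $V=b(\varrho^2-|x|^2)^{-a}$ of Lasry and Lions \cite{LL89}. Since $(a+1)q=a+2$, we have $|\nabla V|^q\ge\Delta V$ near $\partial\Omega$ if $b$ is large. So $V+Ct$ is a supersolution inside $\Omega$ which blows up on $\partial\Omega$. Thus $U_\Omega(1,0)<\infty$, and $m(\Omega)<\infty$ by (\ref{mO}). \qed

\medskip
The next result is the main step towards Theorem~\ref{th3}. It says that a region where large data are small only on average does no better than a true hole of the same volume.

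\begin{prop}\label{coarse}
Let $\kappa'\in(0,\kappa)$ and $\beta\in(0,1)$. There are $T,M,n_0>0$ and finitely many times $\tau_1,\dots,\tau_J\in(0,1]$ with the following property. If $f\in W^{1,\infty}(\RR^N)$ satisfies $0\le f\le1$ and
\begin{equation}\label{vol}
\bigl|\{x~|~|x|\le M\,,\ e^{\tau\Delta}f(x)\le\beta\}\bigr|\,\le\,1
\end{equation}
for $\tau=\tau_1,\dots,\tau_J$, then $S_T(nf)(x)\ge\kappa'$ for all $|x|\le1$ and $n\ge n_0$.
\end{prop}

We first treat data whose height outside a small set is large compared to a power of their slope.

\begin{lem}\label{hard}
Let $\delta\in(0,1/4]$ and $h_\delta=(r-1)\ln(1/\delta)$. Let $F\ge0$ be bounded and $G$-Lipschitz, with $\theta:=G^{2-q}\ge\kappa$. If $\Omega=\{F\le\theta h_\delta\}$ is compact and $|\Omega|\le1$, then
$$
S_tF(x)\,\ge\,(1-3\delta)^{r-1}\kappa-C_0\,t^{-a/2}\,,\quad t>0\,,\ x\in\RR^N\,.
$$
\end{lem}

\noindent\textbf{Proof:} Define $\Phi$ on $[0,\theta h_\delta)$ by
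$$
\Phi(0)=0\,,\qquad\Phi'(h)=\bigl(1-\delta\,e^{(q-1)h/\theta}\bigr)^{1-r}\,.
$$
Then $\theta\Phi''=(\Phi')^q-\Phi'\ge0$. Since $r>2$, we have $\Phi(h)\to\infty$ as $h\to\theta h_\delta$, and we set $\Phi=\infty$ on $[\theta h_\delta,\infty)$. Let $v(t)=S_tF$. Wherever $\Phi(v)$ is finite,
$$
\partial_t\Phi(v)-\Delta\Phi(v)+|\nabla\Phi(v)|^q\,=\,\Phi''(v)\,|\nabla v|^q\,\bigl(\theta-|\nabla v|^{2-q}\bigr)\,\ge\,0\,.
$$
Any $f$ admissible in (\ref{UO}) satisfies $f\le\Phi(F)$. Comparing $S_tf$ with $\min\{\Phi(v),\|f\|_{L^\infty}+1\}$, we obtain $U_\Omega\le\Phi(v)$.

There is nothing to prove if $v(t,x)>\kappa$. Otherwise $v(t,x)\le\theta$, and $\Phi'\le(1-3\delta)^{1-r}$ on $[0,\theta]$. Then (\ref{mO}) gives $\kappa\le(1-3\delta)^{1-r}v(t,x)+C_0t^{-a/2}$, which implies the result. \qed

\medskip
\noindent\textbf{Proof of Proposition~\ref{coarse}:} We choose the parameters in the following order. First fix $\delta\in(0,1/4]$ and $T>1$ such that
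$$
(1-\delta)\bigl[(1-3\delta)^{r-1}\kappa-C_0(T-1)^{-a/2}-\delta\bigr]\,\ge\,\kappa'\,.
$$
Next fix $B>0$ with $B^{2-q}\ge\kappa$ and $B^{1-q}h_\delta\le\beta$. Let $c_1=C_1^{1-r}((3/2)^{1-r}-2^{1-r})>0$, and fix an integer $J\ge B/(\delta c_1)$. Define $\tau_k$ by $\tau_k^{1-q/2}=2^{k-J}$ for $1\le k\le J$. With $\phi(t)=e^{t\Delta}f$, we set
$$
v_k(t)=0\ \mbox{ for }t<\tau_k\,,\qquad v_k(t)=S_{t-\tau_k}\bigl(B\tau_k^{-a/2}\phi(\tau_k)\bigr)\ \mbox{ for }t\ge\tau_k\,.
$$

We claim that, if $M$ is large enough, (\ref{vol}) implies
\begin{equation}\label{vk}
(1-\delta)\,v_k(T,x)\,\ge\,\kappa'\quad\mbox{for }|x|\le1\,,\ 1\le k\le J\,.
\end{equation}
Indeed, let
$$
F_k(x)=B\tau_k^{-a/2}\max\bigl\{\phi(\tau_k,x)\,,\ \min\{1,|x|-M+1\}\bigr\}\,.
$$
Since $|\nabla\phi(\tau)|\le\tau^{-1/2}$ and $\tau_k\le1$, this function is $G$-Lipschitz with $G=B\tau_k^{-(a+1)/2}$, and $\theta=G^{2-q}=B^{2-q}\tau_k^{-a/2}\ge\kappa$. By the choice of $B$, the set $\{F_k\le\theta h_\delta\}$ is contained in the set in (\ref{vol}) for $\tau=\tau_k$. So Lemma~\ref{hard} applies to $F_k$. Moreover $|F_k-v_k(\tau_k)|\le B\tau_k^{-a/2}\langle x\rangle/(M-1)$. By (\ref{loc}), we can fix $M$, independently of $f$, so that $|S_{T-\tau_k}F_k-v_k(T)|\le\delta$ in the unit ball for all $k$. This proves (\ref{vk}).

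Because $B$ is large, a single $v_k$ need not lie below the solution. We show that their average does, up to the factor $1-\delta$. Let $b_k=C_12^{k-J}$ for $0\le k\le J$, and put $\tau_0=0$, $\tau_{J+1}=\infty$. Define $w=w_{b_k}$ on $[\tau_k,\tau_{k+1})$, with $w_b$ as in (\ref{wb}). At time $\tau_k$, $1\le k\le J$, the function $w$ drops by
$$
\bigl((3b_k/2)^{1-r}-(2b_k)^{1-r}\bigr)\,\phi(\tau_k)\,=\,c_1\tau_k^{-a/2}\phi(\tau_k)\,.
$$
Consider
$$
W\,=\,\delta\,w+\frac{1-\delta}{J}\sum_{k=1}^Jv_k\,.
$$
On each interval $(\tau_k,\tau_{k+1})$ this is a convex combination of subsolutions, hence a subsolution. Its jump at $\tau_k$ is $((1-\delta)B/J-\delta c_1)\,\tau_k^{-a/2}\phi(\tau_k)\le0$. Finally $W(0)\le nf$ if $n\ge n_0:=b_0^{1-r}$. Applying the comparison principle on each interval in turn, we get $S_T(nf)\ge W(T)$. Since $w\ge0$, the result follows from (\ref{vk}). \qed

\section{Large time behavior for random data}\label{ran}

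We now prove Theorem~\ref{th3}. Let $\varphi$ be supported in $\{|x|\le d\}$, and let $A=\|\sum_j\varphi(\cdot-j)\|_{L^\infty}$. Fix $\alpha\ge1/q$ and $\eps\in(0,1/4)$ with $\eps<\kappa$. Throughout, $R$ is a large integer, and constants may depend on $\eps$, $\varphi$ and the law of $\eta_0$.

\medskip
\noindent\textbf{Upper bound.} Choose a compact set $\Omega$ with $|\Omega|=1$, and $T>0$, such that $U_\Omega(T,0)+C_0T^{-a/2}\le\kappa+\eps$. For $y\in\ZZ^N$, let $E_y$ be the event that $\eta_j=0$ for all $j$ within distance $d$ of $y+R\Omega$. As $\Omega$ is compact, there are at most $(1+o(1))R^N$ such $j$. So $\PP(E_y)\ge e^{-(1+\eps)\nu R^N}$ for large $R$.

Let $\rho_R=\exp((1+2\eps)\nu R^N/N)$. The ball $\{|y|\le\rho_R\}$ contains at least $c(\rho_R/R)^N$ lattice points for which the events $E_y$ are independent. The probability that none of them occurs is at most $\exp(-cR^{-N}e^{\eps\nu R^N})$. By the Borel-Cantelli lemma, almost surely, for all large $R$ there is $y_R$ with $|y_R|\le\rho_R$ and $u_0=0$ on $y_R+R\Omega$. By (\ref{scal}) and (\ref{UO}),
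\begin{equation}\label{up}
u(R^2T,y_R)+C_0(R^2T)^{-a/2}\,\le\,(\kappa+\eps)\,R^{-a}\,.
\end{equation}
For large $t$, let $R$ be the largest integer with $\rho_R\le t^{(1-\eps)\alpha}$, so that
$$
R^N\,\sim\,\frac{(1-\eps)\,\alpha N}{(1+2\eps)\,\nu}\,\ln t\,.
$$
By (\ref{H}) and (\ref{up}) we have $u(t,y_R)\le(\kappa+\eps)R^{-a}$. Letting $\eps\to0$ along a sequence, we obtain the upper bound in (\ref{law2}). If $\alpha=1/q$, the same two inequalities give
$$
u(t,x)\,\le\,(\kappa+\eps)R^{-a}+C\,t^{-\eps(r-1)}+C\,t^{-\gamma}\ln t\quad\mbox{for }|x|\le t^{(1-\eps)/q}\,,
$$
which yields the upper bound in (\ref{law1}).

\medskip
\noindent\textbf{Lower bound.} For $y\in\ZZ^N$ let $f_{R,y}(x)=u_0(y+Rx)/A$. We claim that there is $\beta\in(0,1)$ such that, for every $\tau\in(0,1]$, every $M>0$ and all $R\ge\tau^{-1/2}$,
\begin{equation}\label{ld}
\PP\bigl(f_{R,y}\mbox{ does not satisfy (\ref{vol})}\bigr)\,\le\,C(\tau,M)\,e^{-(1-\eps)\nu R^N}\,.
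\end{equation}
It is important that $\beta$ does not depend on $\tau$ and $M$.

To prove (\ref{ld}), let $l=\lfloor R\sqrt\tau\rfloor$ and tile $\RR^N$ by the cubes $li+[0,l)^N$, $i\in\ZZ^N$. If $y+Rx$ belongs to such a cube $\Gamma$, then, since $l\le R\sqrt\tau\le2l$,
$$
e^{\tau\Delta}f_{R,y}(x)\,=\,\frac1A\,\bigl(e^{R^2\tau\Delta}u_0\bigr)(y+Rx)\,\ge\,\frac{c_2}{l^N}\sum_{j\in\Gamma}\eta_j\,,
$$
where $c_2>0$ depends only on $N$ and $\varphi$. Call $\Gamma$ sparse if the right-hand side is at most $\beta$. For every $\lambda>0$, Markov's inequality gives
$$
\PP(\Gamma\mbox{ is sparse})\,\le\,\bigl(e^{\lambda\beta/c_2}\,\EE\,e^{-\lambda\eta_0}\bigr)^{l^N}.
$$
Since $\EE\,e^{-\lambda\eta_0}\to e^{-\nu}$ as $\lambda\to\infty$, we can fix $\lambda$ large, and then $\beta$ small, so that this is at most $e^{-(1-\eps)\nu l^N}$. If (\ref{vol}) fails, then more than $(R/l)^N$ of the cubes which meet the ball of center $y$ and radius $MR$ are sparse. The number of cubes meeting this ball is bounded in terms of $N$, $\tau$ and $M$, and distinct cubes are independent. A union bound over the possible families of sparse cubes proves (\ref{ld}).

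We apply Proposition~\ref{coarse} with this $\beta$ and $\kappa'=\kappa-\eps$, and now denote by $T$ the time it provides. Let $\rho'_R=\exp((1-2\eps)\nu R^N/N)$. By (\ref{ld}), the probability that (\ref{vol}) fails for some $\tau_k$ and some $f_{R,y}$ with $|y|\le2\rho'_R$ is at most $Ce^{-\eps\nu R^N}$, which is summable in $R$. By (\ref{scal}), $R^au(R^2T,y+Rx)=S_T(AR^af_{R,y})(x)$. Hence, almost surely, for all large $R$,
\begin{equation}\label{low}
u(R^2T,z)\,\ge\,(\kappa-\eps)\,R^{-a}\quad\mbox{for all }|z|\le\rho'_R\,.
\end{equation}
For large $t$, let $R$ be the smallest integer with $\rho'_R\ge t^{\alpha+2\eps}$, so that
$$
R^N\,\sim\,\frac{(\alpha+2\eps)N}{(1-2\eps)\,\nu}\,\ln t\,.
$$
We use (\ref{cone}) with $s=R^2T$, $\lambda=t^{-1/q-\eps}$ and $|x|\le t^\alpha$. If $|z|>\rho'_R$, then $u(s,z)+\lambda|z-x|\ge t^\eps/2$. All other points are covered by (\ref{low}). Moreover $\lambda\sqrt{2Nt}+\lambda^qt\le Ct^{-\eps}$. Therefore
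$$
\min_{|x|\le t^\alpha}u(t,x)\,\ge\,(\kappa-\eps)\,R^{-a}-C\,t^{-\eps}\,.
$$
Letting $\eps\to0$ along a sequence, we obtain the lower bound in (\ref{law2}). The case $\alpha=1/q$ contains the lower bound in (\ref{law1}), and Theorem~\ref{th3} is proved. \qed

\end{document}
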